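# The existence of non-uniform group divisible designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a block size $k\ge3$. A group divisible design with $v$ points and group sizes $g_1\ge g_2\ge g_3\ge\cdots$ must satisfy two divisibility conditions and the inequality $v\ge(k-1)g_1+g_2$. We prove that, for large $v$, the divisibility conditions suffice whenever $v\ge(k-1)g_1+g_2+g_3$. The group sizes are otherwise arbitrary, and the bound is sharp up to an additive constant. We also prove that the necessary conditions for type $g^um^1$ are sufficient with finitely many exceptions, and we obtain the sharp Doyen–Wilson embedding theorem for every block size and all large orders.

## 1. Introduction

A *$k$-GDD of type* $(g_1,\dots,g_t)$ is a decomposition of the edges of the complete multipartite graph $G$, with parts (*groups*) $V_1,\dots,V_t$ of these sizes, into copies of $K_k$ (*blocks*). We assume $k,t\ge3$ and $g_1\ge\dots\ge g_t\ge1$, and put $v=\sum g_i$. Type $g^um^1$ has $u$ groups of size $g$ and one of size $m$.

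A graph is *divisible* if its degrees are multiples of $k-1$ and its number of edges is a multiple of $\binom k2$. A type is *divisible* if $G$ is, that is, if
$$k-1\mid v-g_i\quad\text{for all }i,\qquad k(k-1)\mid \textstyle\sum_i g_i(v-g_i).$$
This is necessary for existence. Also, a point of $V_j$ lies in $(v-g_j)/(k-1)$ blocks, of which $g_i$ meet $V_i$. Hence
$$v\ge(k-1)g_i+g_j\qquad(i\ne j).\tag{1}$$

### Previous results

*Uniform types.* Extending Wilson's theorem [23], the divisibility conditions for type $g^u$ are known to suffice for fixed $g$ and large $u$ (Chang [3]), and for fixed $u\ge k$ and large $g$ (Mohácsy [17]).

*Type $g^um^1$.* Colbourn, Hoffman and Rees [4] settled $k=3$. For $k=4$, a long series of papers, including Wei–Ge [21] and Forbes [12], settles many values of $g$ but leaves infinitely many triples $(g,u,m)$ open. For general $k$, the largest possible $m$ corresponds to resolvable GDDs. These are known to exist when one of $g,u$ is fixed and the other is large [2, 10].

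*Subsystems.* For type $1^{v-w}w^1$, the sharp bound $v\ge(k-1)w+1$ is known for $k=3$ [7, 4] and $k=4$ [19]. For general $k$, Dukes, Lamken and Ling [9] proved existence for large $v>(k-1+\varepsilon)w$. Dukes and Lamken [8] extended this to mixed block sizes and to certain GDDs. Bryant and Horsley [1] treated two disjoint subsystems for $k=3$.

*Arbitrary types.* For general $k$, minimum degree theorems [13, 18] give existence for large divisible types with $g_1\le(1/(100k)-\varepsilon)v$. For $k=3$, Delcourt and Postle's proof of Nash-Williams' conjecture [6] gives $g_1\le v/4$.

### New results

For every $k\ge3$ there is a constant $v_0=v_0(k)$ for which the following three theorems hold.

**Theorem 1.** *A $k$-GDD exists for every divisible type with $v\ge v_0$ and*
$$v\ge(k-1)g_1+g_2+g_3.\tag{2}$$

In particular, divisibility suffices for large $v$ when no group has more than $v/(k+1)$ points. For $k\ge4$ this cannot be deduced from minimum degree alone, since the corresponding statement for general graphs is false [5].

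**Theorem 2.** *Let $g,m\ge1$, $u\ge k$ and $gu+m\ge v_0$. A $k$-GDD of type $g^um^1$ exists if and only if the type is divisible and $(k-2)m\le g(u-1)$.*

The condition $u\ge k$ is necessary when $m\ne g$. So, for each $k$, the necessary conditions for type $g^um^1$ are sufficient for all but finitely many triples $(g,u,m)$. Our proof gives no useful value of $v_0$, so it does not decide the individual small cases left open in [12].

**Theorem 3.** *Let $w_1\ge w_2\ge1$, $v>w_1+w_2$ and $v\ge v_0$. A $k$-GDD of type $w_1^1w_2^11^{v-w_1-w_2}$ exists if and only if the type is divisible and $v\ge(k-1)w_1+w_2$.*

Suppose $v\ge v_0$ and $K_v$ is divisible. By Theorem 3, given Steiner systems $S(2,k,w_1)$ and $S(2,k,w_2)$ embed disjointly in some $S(2,k,v)$ exactly when $v\ge(k-1)w_1+w_2$. The case $w_2=1$ is the sharp Doyen–Wilson theorem for block size $k$ and large $v$.

### Sharpness

The right side of (2) cannot be lowered by $2k(k-1)$. Put $c=k(k-1)$ and let $g>c$ be a multiple of $c$. The type $g^{k-1}(g-c)^2$ is divisible and misses (2) by at most $2c$. Suppose it had a design with $b$ blocks, $b_i$ of which miss $V_i$. Then $g_ig_j=b-b_i-b_j$ for all $i\ne j$. Hence $g_1g_2+g_kg_{k+1}=g_1g_k+g_2g_{k+1}$, which says $c^2=0$.

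Between (1) and (2), small non-existence results can also persist to arbitrarily large orders. For $k=4$ and $u\equiv2\pmod 3$, the type $(4u)^18^u2^4$ is divisible and satisfies (1). By the count that gave (1), the blocks missing the first group would form a 4-GDD of type $2^4$, which does not exist.

### Method and conventions

The main new ingredient is an explicit pairwise independent sampling scheme (Lemma 4). It yields a fractional decomposition under (2). We convert fractional decompositions into designs using the nibble and a theorem of Keevash. Near the extremal cases some kinds of block are too rare for this to work. We place those blocks first, so that the remaining graph satisfies the necessary linear equations exactly.

From now on, *clique* means $k$-clique unless another size is stated, and $\kappa=k-2$. Asymptotic notation refers to a sequence of instances with $k$ fixed and $v\to\infty$. All estimates are uniform over vertices, edges and cliques, and conclusions are asserted for large $v$.

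## 2. Two quoted theorems

The first is a special case of Ehard, Glock and Joos [11, Theorem 1.2].

**Theorem A.** *Fix $r\ge2$, $\delta\in(0,1)$ and $C$, and let $\Delta\to\infty$. Let $\mathcal H$ be an $r$-uniform hypergraph with at most $\Delta^C$ edges, degrees at most $\Delta$ and codegrees at most $\Delta^{1-\delta}$. Given at most $\Delta^C$ sets $E$ of edges, each of size at least $\Delta^{1+\delta}$, there is a matching containing $(1+o(1))|E|/\Delta$ members of each $E$.*

Let $L$ be a graph whose vertex set is partitioned into $U_1,\dots,U_s$.

- Its *edge vector* is $\mathbf e(L)=(e_{ij})_{i<j}$, where $e_{ij}=e_{ji}$ counts the edges between $U_i$ and $U_j$. Its *densities* are $p_{ij}=e_{ij}/(|U_i||U_j|)$.
- The *degree vector* of $x\in U_i$ is $(d_j(x))_{j\ne i}$, where $d_j(x)$ counts the neighbours of $x$ in $U_j$.
- $L$ is *$(\varepsilon,h)$-typical* if, for each $j$, every set $X$ of at most $h$ vertices outside $U_j$ has $(1\pm\varepsilon)|U_j|\prod_{i\ne j}p_{ij}^{|X\cap U_i|}$ common neighbours in $U_j$.

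The second is a special case of Keevash [16, Theorem 3.2], itself a case of [15, Theorem 7.8].

**Theorem B.** *Let $H$ be an $s$-partite graph on $q$ vertices, with parts $P_1,\dots,P_s$ and at least one edge between any two parts. For each $p>0$ there are $\varepsilon>0$, $h$ and $n_0$ with the following property. Let $L$ be an $(\varepsilon,h)$-typical $s$-partite graph with all densities greater than $p$ and with $n/q\le|U_i|\le n$, where $n\ge n_0$. Suppose that $\mathbf e(L)$ is an integer multiple of $\mathbf e(H)$, and that the degree vector of each $x\in U_i$ is an integer combination of degree vectors of vertices in $P_i$. Then $L$ decomposes into copies of $H$.*

## 3. Fractional decompositions

The following construction is a second-order analogue of Sampford's sampling design [20]. Write $x_J=\prod_{j\in J}x_j$.

**Lemma 4.** *Let $I$ be finite, and let $x_i\in(0,1]$, $i\in I$, have integer sum $n\ge1$. Let $R\subseteq I$ contain each $i$ independently with probability $x_i$. There is a random set $S\subseteq I$, always of size at least $n-1$, such that:*

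1. *$\mathbb P(J\subseteq S)=x_J$ whenever $|J|\le2$;*
2. *$\mathbb P(J\subseteq S)\le n(n+1)^{|J|}x_J$ for every $J$;*
3. *conditional on an event $\mathcal E$ of probability at least $1/n$, the set $S$ is distributed as $T\cup R$, where $T$ is a random $(n-1)$-set independent of $R$.*

*Proof.* If every $x_i=1$, take $S=I$. Otherwise $\pi(T):=\mathbb P(R=T)$ is positive for some $(n-1)$-set $T$. Put $b(T)=\sum_{i\in T}(1-x_i)$. Independently of $R$, choose a pair $(T,\epsilon)$ with $|T|=n-1$ and $\epsilon\in\{0,1\}$, with probability proportional to
$$\pi(T)\,b(T)\quad\text{if }\epsilon=0,\qquad\qquad \pi(T)\quad\text{if }\epsilon=1.$$
Set $S=T$ if $\epsilon=0$, and $S=T\cup R$ if $\epsilon=1$. Since $0\le b(T)\le n-1$, property 3 holds with $\mathcal E=\{\epsilon=1\}$.

For property 1, it suffices to show that $\mathbb E\prod_{j\in J}(\mathbf 1_{j\in S}-x_j)=0$ when $|J|\in\{1,2\}$. Put $\beta=b(J)$ and $R'=R\setminus J$, and for integers $r$ let
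$$p_r=\mathbb P(|R'|=r),\qquad q_r=\mathbb E\big[b(R')\mathbf 1_{|R'|=r}\big].$$
For $i\notin A\cup J$ we have $(1-x_i)\mathbb P(R'=A\cup\{i\})=x_i\mathbb P(R'=A)$. Therefore
$$q_{r+1}=\mathbb E\Big[\mathbf 1_{|R'|=r}\sum_{i\notin R'\cup J}x_i\Big]=q_r+(n-r-|J|+\beta)p_r.\tag{3}$$

Split the required expectation according to $T\cap J$. Terms with $\epsilon=1$ vanish unless $J\subseteq T$. Apart from the normalising constant and the factor $\prod_{j\in J}x_j(1-x_j)$, the result is
$$\begin{aligned}
&\big[q_{n-2}+(\beta+1)p_{n-2}\big]-q_{n-1}&&\text{if }|J|=1,\\
&\big[q_{n-3}+(\beta+1)p_{n-3}\big]-\big[2q_{n-2}+\beta p_{n-2}\big]+q_{n-1}&&\text{if }|J|=2.
\end{aligned}$$
Both expressions vanish by (3).

For property 2, let $M(J)$ be the sum of $\pi(T)$ over all $(n-1)$-sets $T\supseteq J$. Each such $T$ has $\sum_{i\notin T}x_i\ge1$. So for $j\in J$,
$$(1-x_j)\pi(T)\le\sum_{i\notin T}x_i(1-x_j)\pi(T)=x_j\sum_{i\notin T}(1-x_i)\pi(T-j+i).$$
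Summing over $T$ gives $(1-x_j)M(J)\le(n-1)x_jM(J-j)$. As $M(J)\le M(J-j)$, we get $M(J)\le nx_jM(J-j)$. Hence
$$\mathbb P(J\subseteq T)\le nM(J)/M(\emptyset)\le n^{|J|+1}x_J.$$
Since $S\subseteq T\cup R$, it follows that $\mathbb P(J\subseteq S)\le\sum_{J'\subseteq J}n^{|J'|+1}x_J=n(n+1)^{|J|}x_J$. ∎

We also need a simple weighting. Take two special indices $1,2$, a set $S$ of $\sigma\ge1$ further indices, and real numbers $\mu_1,\mu_2,\tau$. Define
$$W_{12}=\tau,\qquad W_i=\frac{\sigma\mu_i-\kappa\tau}{k-1}\quad(i=1,2),\qquad W_\emptyset=\frac{\sigma(\sigma-1)-\kappa\sigma(\mu_1+\mu_2)+\kappa(\kappa+1)\tau}{k(k-1)}.\tag{4}$$
For each $Z\subseteq\{1,2\}$, spread the weight $W_Z$ evenly over the $k$-sets $Z\cup J$ with $J\subseteq S$. This requires $W_Z=0$ if there is no such $k$-set. We have
$$\kappa W_{12}+(k-1)W_i=\sigma\mu_i,\qquad \tbinom\kappa2W_{12}+\tbinom{k-1}2(W_1+W_2)+\tbinom k2W_\emptyset=\tbinom\sigma2.$$
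So the pair $\{1,2\}$ receives weight $\tau$, each pair $\{i,j\}$ with $i\in\{1,2\}$ and $j\in S$ receives $\mu_i$, and each pair in $S$ receives $1$.

**Lemma 5.** *Suppose that (2) holds, that $g_3=\Omega(v)$, and that $V_3,\dots,V_t$ can be merged into $k$ sets of size $\Omega(v)$. Then the cliques of $G$ can be given positive weights, all $\Theta(v^{2-k})$, so that every edge has total weight $1$.*

*Proof.* Put $x_i=g_i/g_3$ and $N=\sum_{i\ge3}x_i=O(1)$. Condition (2) says $N\ge\kappa x_1+1$. With $y=N-\kappa-1\ge0$, we can therefore write
$$x_i=1+c_iy/\kappa,\qquad c_i\in[0,1]\qquad(i=1,2).$$
Let $n=\lceil N\rceil$. Apply Lemma 4 to the indices $3,\dots,t$, together with a dummy index $0$ with $x_0=n-N$ if $N<n$. Call the resulting set $S^*$, and put
$$S=S^*\setminus\{0\},\qquad e=|S|-\kappa,\qquad Y=n-1-\kappa-\mathbf 1_{0\in S^*}.$$
We have $n\ge\kappa+1$, and $n\ge\kappa+2$ if the dummy is present. So $Y\ge0$. Also $e-Y=|S^*|-(n-1)\ge0$. Pairwise independence gives
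$$\mathbb EY=\mathbb E(e-1)=y,\qquad \mathbb E[Y\mathbf 1_{j\in S}]=yx_j\quad(j\ge3),\qquad \mathbb E[Y(e-1)]=y^2.\tag{5}$$

Use (4) on the random set $S$, with
$$\mu_i=1+c_iY/\kappa,\qquad \tau=\mu_1+\mu_2-1+c_1c_2Y(e-1)/\kappa^2.$$
Substitution gives
$$\begin{aligned}
(k-1)W_1&=e-c_2Y+c_1Y\big(e-c_2(e-1)\big)/\kappa,\\
k(k-1)W_\emptyset&=(e-1)\big(e-Y+(1-c_1)(1-c_2)Y+c_1c_2Y/\kappa\big),
\end{aligned}$$
and symmetrically for $W_2$. If $e=0$, then $Y=0$ and $W_1=W_2=W_\emptyset=0$. If $e=1$, then $W_\emptyset=0$. So the weighting is always defined, and it is nonnegative. Moreover,
$$W_Z\ge k^{-2}\text{ for every }Z\quad\text{whenever }e\ge2\text{ and }e-Y\ge1.\tag{6}$$

Let $\phi(K)$ be the expected weight of a $k$-set $K\subseteq[t]$. By (5), $\mathbb E\tau=x_1x_2$ and $\mathbb E[\mu_i\mathbf 1_{j\in S}]=x_ix_j$. Together with property 1, this gives
$$\sum_{K\ni i,j}\phi(K)=x_ix_j\qquad\text{for all }i\ne j.$$

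We claim that $\phi(Z\cup J)=\Theta(x_J)$ for every $k$-set $Z\cup J$ with $Z\subseteq\{1,2\}$ and $J\subseteq\{3,\dots,t\}$. Since $Y=O(1)$, we have $W_Z=O(|S|)$ for $Z\ne\emptyset$ and $W_\emptyset=O(|S|^2)$. So each $k$-set always receives weight $O(1)$, and property 2 gives the upper bound.

For the lower bound, condition on $\mathcal E$ and $J\subseteq R$, which together have probability at least $x_J/n$. Condition also on $T$. Consider the event $R\not\subseteq T$ and, for each of the $k$ merged sets, the event that $R$ contains the index of one of its groups. Each event asks $R$ to meet a set of indices whose $x$-sum is $\Omega(1)$, so it is increasing and has probability $\Omega(1)$. By Harris's inequality, they all hold with probability $\Omega(1)$. By Markov's inequality, this remains true if we also require $|R|\le C$ for a large constant $C$. In that case $|S|=O(1)$ and (6) applies. This proves the claim.

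Finally, give each clique with group index set $K$ the weight $g_3^2\,\phi(K)/\prod_{i\in K}g_i$. Every edge has total weight $1$. Since $1\le x_2\le x_1=O(1)$, all the weights are $\Theta(v^{2-k})$. ∎

## 4. From fractional to exact decompositions

For $F\subseteq[s]$, let $\mathbf 1_F$ be its indicator vector, and let $\langle F\rangle$ be the indicator vector of the set of pairs in $F$. The next lemma is classical. Part (b) is a case of [14, 22].

**Lemma 6.**

(a) *If $1\le r<s$, the vectors $\mathbf 1_F$ with $|F|=r$ generate the group of vectors in $\mathbb Z^s$ whose sum is divisible by $r$.*

(b) *Let $r\ge2$ and $s\ge r+2$. An integer weighting of the pairs of $[s]$, with degrees divisible by $r-1$ and total divisible by $\binom r2$, is an integer combination of the $\langle F\rangle$ with $|F|=r$. If $s=r+2$, these vectors form a basis over $\mathbb R$.*

(c) *Fix finitely many integer vectors $\mathbf a_i$. If a vector in the lattice they generate is within distance $\theta$ of a real combination $\sum\lambda_i\mathbf a_i$, then it equals $\sum b_i\mathbf a_i$ for some integers $b_i=\lambda_i+O(\theta+1)$.*

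*Proof.* For (a), differences of the given vectors include all differences of unit vectors.

For (b), if $s>r+2$, use (a) to clear all pairs at one point, and induct. If $s=r+2$, let the weights be $e_{ij}$, the degrees $(r-1)r_i$ and the total $\binom r2b$. Give $[s]\setminus\{i,j\}$ the coefficient $c_{ij}=e_{ij}+b-r_i-r_j$. Since $\sum r_i=rb$, we get $\sum_{j\ne i}c_{ij}=b-r_i$ and $\sum_{i<j}c_{ij}=b$. So the pair $ij$ receives $b-(b-r_i)-(b-r_j)+c_{ij}=e_{ij}$. The formula also works for real weights, so these $\binom s2$ vectors span, and hence form a basis.

For (c), round the $\lambda_i$ and express the error in a fixed basis of the lattice. ∎

A *frame* for $G$ consists of a partition of its vertices into a fixed number $s\ge k+1$ of *classes* $U_1,\dots,U_s$, together with one of the four rules below. Each class must be a union of groups and have size $\Omega(v)$. Under R1, $U_1$ must be a single group. Under R2 and R3, both $U_1$ and $U_2$ must be single groups, and $s\ge k+4$. We write $d(x)$ for the degree of $x$.

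| Rule | Allowed cliques | Balance equations |
|---|---|---|
| R0 | all | none |
| R1 | those meeting $U_1$ | $d(x)=(k-1)d_1(x)$ for $x\notin U_1$ |
| R2 | those meeting $U_1$ or missing $U_2$ | $d(x)=(k-1)d_1(x)$ for $x\in U_2$ |
| R3 | those meeting both or neither of $U_1,U_2$ | $d(x)=(k-1)d_1(x)$ on $U_2$; $d(x)=(k-1)d_2(x)$ on $U_1$; $d_1(x)=d_2(x)$ elsewhere |

A spanning subgraph of $G$ is *balanced* if its degrees satisfy the balance equations. Deleting the edges of an allowed clique preserves balance and divisibility.

Let $\mathcal F$ be the family of $k$-sets $F\subseteq[s]$ for which the transversals of $(U_i)_{i\in F}$ are allowed. Call these transversals *$F$-cliques*. Every pair of indices lies in some member of $\mathcal F$. Consider two conditions on a spanning subgraph $L$.

- **(L0)** $\mathbf e(L)$ is an integer combination of the $\langle F\rangle$ with $F\in\mathcal F$.
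- **(L1)** The degree vector of each $x\in U_i$ is an integer combination of the $\mathbf 1_{F\setminus\{i\}}$ with $i\in F\in\mathcal F$.

**Lemma 7.** *If $L$ is divisible and balanced and has no edge inside a class, then (L1) holds. If also $s\ge k+2$, then (L0) holds.*

*Proof.* For (L1), let $x\in U_i$. Under R0, or under R1 with $i=1$, apply Lemma 6(a) with $r=k-1$.

Next suppose the rule forces every allowed clique through $x$ to meet another class $U_j$. This happens under R1 with $i\ne1$, under R2 with $i=2$, and under R3 with $i\le2$. By balance, the entries other than $d_j(x)$ sum to $(k-2)d_j(x)$. Apply Lemma 6(a) to them with $r=k-2$. The coefficients necessarily sum to $d_j(x)$, so adjoining $j$ to every set gives (L1).

In the remaining cases of R2 and R3, subtract multiples of the permitted vectors to clear coordinate $2$ and then, if $i\ne1$, coordinate $1$. Under R3 they clear together, by balance. Then apply Lemma 6(a) with $r=k-1$.

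Now let $s\ge k+2$. Under R0, (L0) is Lemma 6(b).

Under R1, the weights $e_{ij}$ with $i,j\ge2$ have degrees $(k-2)e_{1i}$ and total $\frac{k-2}2\sum_ie_{1i}$. Here $k-1$ divides $\sum_ie_{1i}$. Apply Lemma 6(b) with $r=k-1$ and adjoin $1$ to every set. The degree equations show that each pair $\{1,i\}$ receives $e_{1i}$.

Under R2 and R3, sum (L1) over $x\in U_2$. This gives an integer combination of the $\langle F\rangle$ with $2\in F\in\mathcal F$ that agrees with $\mathbf e(L)$ on all pairs containing $2$. Subtract it. Under R3 this also clears the pairs containing $1$, since $e_{1j}=e_{2j}$ for $j\ge3$. Under R2, clear those pairs using Lemma 6(a). Finish with Lemma 6(b) on the remaining $s-2\ge k+2$ indices. ∎

A weighting of the allowed cliques is *good* if all its weights are positive and $\Theta(v^{2-k})$, and every edge of $G$ has total weight $1+o(1)$.

**Proposition 8.** *Suppose $G$ has a frame with a good weighting $\omega$. Let $G'$ be a divisible, balanced spanning subgraph such that $G-G'$ has maximum degree $o(v)$. If $s=k+1$, assume also that every class is a group and that $G'$ satisfies (L0). Then $G'$ decomposes into cliques.*

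*Proof.* We follow the standard pattern of reserving a random subgraph, applying the nibble, and covering the leftover.

**Step 1: the reserve.** Take a small constant $\eta>0$. For $F\in\mathcal F$, give each $F$-clique the weight $\omega_0=\eta v^2/\prod_{i\in F}|U_i|$. Put $\omega_0=0$ on all other cliques. Let $p_e$ be the total $\omega_0$-weight of an edge $e$. It is zero inside classes. Between $U_i$ and $U_j$ it equals
$$\frac{\eta v^2\,|\{F\in\mathcal F:i,j\in F\}|}{|U_i||U_j|}=\Omega(1).$$
Choose $\eta$ so that $\omega_0\le\omega$ and $p_e\le1/2$.

Form $Q\subseteq G$ by including each edge $e$ independently with probability $p_e$. By Chernoff's bound, the following hold with high probability:

- $Q$ is $(o(1),h)$-typical for any prescribed constant $h$;
- $\mathbf e(Q)=\eta v^2\sum_{F\in\mathcal F}\langle F\rangle+o(v^2)$;
- $G-Q$ has minimum degree $\Omega(v)$.

The first two properties survive the deletion from $Q$ of any graph of maximum degree $o(v)$.

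**Step 2: the nibble.** Independently mark each allowed clique $K$ with probability
$$\gamma v^{k-2}\,\frac{\omega(K)-\omega_0(K)}{\prod_{e\in E(K)}(1-p_e)},$$
where the constant $\gamma>0$ is small enough for this to be at most $1$. For an edge $e$ of $G$, let $X_e$ count the marked cliques through $e$ whose other edges all avoid $Q$. Then
$$\mathbb EX_e=\gamma v^{k-2}\,\frac{1+o(1)-p_e}{1-p_e}=(1+o(1))\gamma v^{k-2}.$$

Each of the $O(v)$ edges meeting $e$ affects $X_e$ by $O(v^{k-3})$. Each of the $O(v^2)$ other edges affects it by $O(v^{k-4})$. Each of the $O(v^{k-2})$ relevant marks affects it by at most $1$. The squares of these effects sum to $O(v^{2k-5})$. By McDiarmid's inequality, a deviation of $v^{k-9/4}$ has probability $\exp(-\Omega(v^{1/2}))$. Fix an outcome with no such deviation in which the properties of Step 1 hold.

The marked cliques of $G-Q$ form a $\binom k2$-uniform hypergraph on $E(G-Q)$. Its degrees are $(1+o(1))\gamma v^{k-2}$ and its codegrees are at most $v^{k-3}$. Discard the cliques that use an edge of $G-G'$. Only $o(v^{k-1})$ of these pass through any vertex.

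Apply Theorem A with $\delta=1/k$ and $\Delta=(1+o(1))\gamma v^{k-2}$, taking as the sets $E$ the sets of remaining cliques through each vertex. We obtain edge-disjoint allowed cliques in $G'-Q$, with $(1+o(1))d_{G-Q}(x)/(k-1)$ of them through each $x$. So the uncovered part of $G'-Q$ has maximum degree at most $\theta v$, where $\theta\to0$. We may assume $\theta v\to\infty$.

**Step 3: covering the leftover.** We extend each uncovered edge $xy$ of $G'-Q$ in turn to an allowed clique, using unused edges of $Q\cap G'$.

First choose $k-2$ classes containing neither $x$ nor $y$. Under R1, include $U_1$ unless it contains an endpoint. Under R2 and R3, if exactly one of $U_1,U_2$ contains an endpoint, include the other, and otherwise include neither.

Then pick one new vertex from each chosen class in turn, avoiding vertices that have already been picked at least $\sqrt\theta\,v$ times. Only $O(\sqrt\theta\,v)$ vertices are avoided, and only $o(v)$ edges of $Q$ are ever used at any vertex. So typicality leaves $\Omega(v)$ choices at every stage.

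**Step 4: decomposing the rest.** The remaining graph $L\subseteq Q$ is divisible and balanced. By Lemma 7 it satisfies (L1), and also (L0) if $s\ge k+2$. If $s=k+1$, every deleted clique was an $F$-clique with $F\in\mathcal F$, so $L$ inherits (L0) from $G'$. By Lemma 6(c),
$$\mathbf e(L)=\sum_{F\in\mathcal F}b_F\langle F\rangle\quad\text{with integers }b_F=\eta v^2+o(v^2).$$

Fix an integer $c$ with $|U_i|\ge v/c$ for all $i$. Let $b$ be the largest multiple of $c$ not exceeding $\min b_F$. Greedily delete $b_F-b=o(v^2)$ edge-disjoint $F$-cliques for each $F$. Avoiding overused vertices as in Step 3, we delete only $o(v)$ edges at each vertex.

The resulting graph is $(o(1),h)$-typical, has densities $\Omega(1)$, satisfies (L1), and has edge vector $b\sum_F\langle F\rangle$. Let $H$ be the $s$-partite graph consisting of $c$ vertex-disjoint $F$-cliques for each $F\in\mathcal F$, all disjoint from one another. Theorem B decomposes the graph into copies of $H$, and hence into cliques. ∎

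## 5. Placing the rare blocks

**Lemma 9.** *Let $\Gamma$ be a graph on at most $v$ vertices, with disjoint vertex sets $X_1,\dots,X_p$. Give each vertex $x$ of these sets an integer demand $0\le r(x)\le M$, where $1\le M=o(v)$. Suppose we have a list of rows, each of at most $k$ cells, with every cell labelled by one of the $X_i$. Assume that:*

- *each label $X_i$ occurs exactly $\sum_{x\in X_i}r(x)$ times, and this number is $\Omega(Mv)$;*
- *if two cells of a row have labels $X_i$ and $X_j$, possibly equal, then each vertex of $X_i$ has $o(v)$ non-neighbours in $X_j$.*

*Then each cell can be filled with a vertex from its label, using each $x$ exactly $r(x)$ times, so that the rows have distinct entries and form edge-disjoint complete subgraphs of $\Gamma$.*

*Proof.* Start with any filling that respects the labels and demands. Call two vertices *related* if they are equal, or share a row, or are non-adjacent and have labels that occur on two cells of some row. Every vertex is related to $o(v)$ vertices.

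Given a row $P$, only $o(Mv)$ rows contain a vertex related to an entry of $P$. So any cell of $P$ can exchange its entry with a cell of the same label in a row none of whose entries is related to an entry of $P$.

Such an exchange creates no repeated entry in a row, so we can first remove all repeated entries. After that, an exchange replaces the pairs involving the two cells by distinct edges of $\Gamma$ that previously lay in no row. So we can remove, one at a time, all pairs that are non-edges or occur more than once. ∎

We shall use one counting fact. If $G$ is divisible and $A$ is a group, then $r(x)=d(x)/(k-1)-|A|$ is an integer, and
$$\sum_{x\notin A}r(x)=k\left(\frac{|E(G)|}{\binom k2}-\frac{|A|(v-|A|)}{k-1}\right)\equiv0\pmod k.\tag{7}$$
Delete edge-disjoint cliques that miss $A$, with exactly $r(x)$ through each $x\notin A$. The graph that remains is balanced for R1 with $U_1=A$.

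Whenever all demands below are zero, there is nothing to delete and Lemma 9 is not needed.

## 6. Proofs of the theorems

Necessity was shown in Section 1. If one of the theorems were false, there would be a sequence of divisible types satisfying its hypotheses, with $v\to\infty$, none of which has a design. We pass to subsequences freely. Thus each quantity considered below is either $o(v)$ or $\Omega(v)$, and in Theorem 2 either $u$ is constant or $u\to\infty$. We construct designs in five cases and then check that the cases cover everything.

### Case A: the third group is small

*Put $\rho=v-(k-1)g_1$. Assume that $g_3=o(v)$, that $\rho\ge g_2$, and that either $\rho\ge2g_3$ or $g_3=g_t$.*

Let $A=V_1$ if $g_1=\Omega(v)$, and $A=\emptyset$ otherwise. Define $B$ from $V_2$ in the same way. Let $D$ consist of the remaining vertices, and let $a,b,d$ be the sizes of $A,B,D$. Then $d\ge\kappa a\ge\kappa b$, so $d\ge v/3$. All groups in $D$ have size $o(v)$, so they can be merged into $k+2$ classes of size $\Omega(v)$. Add $U_1=A$ and $U_2=B$ as classes when they are nonempty.

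Apply (4) with $S=D$, $\mu_1=a$, $\mu_2=b$ and $\tau=ab$. This gives
$$W_{12}=ab,\quad W_1=\frac{a(d-\kappa b)}{k-1},\quad W_2=\frac{b(d-\kappa a)}{k-1},\quad W_\emptyset=\frac{(d-\kappa a)(d-\kappa b)+\kappa ab-d}{k(k-1)}.$$
Spread each total evenly over the $k$-sets of vertices of its kind, with index $1$ standing for a vertex of $A$ and index $2$ for a vertex of $B$. Every edge of $G$ gets weight $1$, and all weights are $O(v^{2-k})$.

Discard the $k$-sets that are not cliques, and every kind whose total is $o(v^2)$. This changes the weight of each edge by $o(1)$. So we have a good weighting for the rule that allows exactly the remaining kinds. It remains to identify this rule and find a graph $G'$ for Proposition 8.

**A1: $A=B=\emptyset$.** Use R0 and $G'=G$.

**A2: $A\ne\emptyset=B$.** Here $W_1=\Omega(v^2)$ and $W_\emptyset=d(\rho-1)/(k(k-1))$. If $\rho=\Omega(v)$, use R0 and $G'=G$.

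If $\rho=o(v)$, use R1. The demands in (7) are $r(x)=(\rho-g_i)/(k-1)\ge0$ for $x\in V_i$, $i\ge2$. Let $M=o(v)$ be their maximum. Since $\rho\ge2g_3$ or $g_3=g_t$, we have $r(x)\ge M/2$ on $D\setminus V_2$. So the demands sum to $\Omega(Mv)$, and by (7) the sum is a multiple of $k$. Apply Lemma 9 with the single label $D$ and rows of length $k$. Deleting the resulting cliques gives $G'$.

**A3: $A,B\ne\emptyset$.** Both $W_{12}$ and $W_\emptyset$ are $\Omega(v^2)$. Put
$$\alpha=\frac{d-\kappa b}{k-1}=\frac{v-a}{k-1}-b,\qquad \beta=\frac{d-\kappa a}{k-1}=\frac{v-b}{k-1}-a.$$
These are integers with $\alpha\ge\beta\ge0$, and $W_1=a\alpha$, $W_2=b\beta$. If $\beta=\Omega(v)$, use R0 and $G'=G$.

Suppose $\beta=o(v)$. Use Lemma 9 to delete $b\beta$ cliques, each with one vertex in $B$ and $k-1$ in $D$. Give each vertex of $B$ the demand $\beta$. Give the vertices of $D$ demands $f(x)$ that sum to $(k-1)b\beta$ and differ by at most $1$. Every vertex of $B$ now has degree $(k-1)a$, so the graph is balanced for R2. If $\alpha=\Omega(v)$, take it as $G'$.

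If also $\alpha=o(v)$, use Lemma 9 again to delete $a\alpha$ cliques, each with one vertex in $A$ and $k-1$ in $D$. The demands are $\alpha$ on $A$ and $f(x)+a-b$ on $D$. The latter differ by at most $1$. They have the correct sum because $(k-1)(a\alpha-b\beta)=(a-b)d$. Now every vertex of $A$ has degree $(k-1)b$, and each $x\in D$ has $b-f(x)$ neighbours in each of $A$ and $B$. This graph is balanced for R3, and we take it as $G'$.

In each subcase, Proposition 8 completes the design.

For the next two cases, put $w=\sum_{i\ge k+2}g_i$, with $g_i=0$ for $i>t$.

### Case B: (2) holds, $g_3=\Omega(v)$ and $w=\Omega(v)$

Merge $V_3,V_4,\dots$ into $k$ classes according to the index modulo $k$. Each class has size at least $g_{k+2}+g_{2k+2}+\cdots\ge w/k$. Adding $V_1$ and $V_2$ gives a frame with $s=k+2$ and rule R0. Lemma 5 and Proposition 8 give the design.

### Case C: (2) holds and $w=o(v)$

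Put $g=g_1$ and $\delta_i=g-g_i$. Condition (2) says $\sum_{i=4}^{k+1}\delta_i\le w$. Hence $0\le\delta_i\le w$ for all $i\le k+1$.

Let $G_0$ be the graph induced on $V_1\cup\dots\cup V_{k+1}$, with these groups as classes and rule R0. The constant weight $g^{2-k}/(k-1)$ is good for $G_0$. If $w=0$, then $k-1\mid g$, so (L0) holds with all coefficients $g^2/(k-1)$, and Proposition 8 applies.

Suppose $w\ge1$, and let $W$ be the union of the other groups. We shall delete cliques covering all edges that meet $W$, in such a way that the rest satisfies (L0).

First, greedily extend each edge inside $W$ to a clique, using one vertex from each of $V_1,\dots,V_{k-2}$ and keeping the cliques edge-disjoint. No vertex lies in more than $w$ of these cliques, so each choice excludes only $O(w)$ vertices. Delete them.

The remaining graph $G_1$ is divisible and $(k+2)$-partite, with $W$ as its last part. Its edge counts are
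$$e_{ij}=g^2-g\delta_i-g\delta_j+O(w^2),\qquad e_{i,k+2}=gw+O(w^2)\qquad(i,j\le k+1).$$
By Lemma 6(b), $\mathbf e(G_1)=\sum b_F\langle F\rangle$ for unique integers $b_F$, where $F$ runs over the $k$-subsets of $[k+2]$. For each $(k-1)$-set $T\subseteq[k+1]$, put $C_T=b_{T\cup\{k+2\}}$. We claim that
$$C_T=gw\Big/\tbinom k2+O(w^2).\tag{8}$$

To see this, subtract $gw\binom k2^{-1}\sum_T\langle T\cup\{k+2\}\rangle$ from $\mathbf e(G_1)$. Each $i\le k+1$ lies in $\binom k2$ of the sets $T$. So, up to an error $O(w^2)$, the result is supported on the pairs of $[k+1]$ and has entries of the form $a_i+a_j$. Every vector of that form is a real combination of the $\langle[k+1]\setminus\{l\}\rangle$. Indeed, these correspond to $a_i=\frac12-\mathbf 1_{i=l}$, and those $k+1$ vectors span $\mathbb R^{k+1}$. Since the $\langle F\rangle$ form a fixed basis, (8) follows.

Each $z\in W$ has $g+O(w)$ neighbours in each $V_i$, $i\le k+1$, and its degree is divisible by $k-1$. By Lemma 6(a) and (c), its degree vector equals $\sum_Tc_T(z)\mathbf 1_T$ for integers
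$$c_T(z)=g\Big/\tbinom k2+O(w).\tag{9}$$
The vector $(C_T-\sum_zc_T(z))_T$ has entries $O(w^2)$ and lies in the integer kernel of the map $c\mapsto\sum c_T\mathbf 1_T$. Express it in a fixed basis of that kernel, and divide each coordinate as evenly as possible into $w$ integers. This writes it as a sum of $w$ kernel vectors with entries $O(w)$. Add one of these to each $c(z)$. Then (9) still holds, so all $c_T(z)$ are positive, and now $\sum_zc_T(z)=C_T$.

For each $z\in W$ in turn, apply Lemma 9 to the graph of unused edges. Take $X_i$ to be the neighbourhood of $z$ in $V_i$, with all demands $1$, and take $c_T(z)$ rows labelled $(X_i)_{i\in T}$ for each $T$. Add $z$ to every row and delete the resulting cliques. The lemma applies throughout, because a vertex outside $W$ lies in at most $w$ deleted cliques.

What remains is a divisible graph $G'\subseteq G_0$ with $\mathbf e(G')=\sum_{F\subseteq[k+1]}b_F\langle F\rangle$, and $G_0-G'$ has maximum degree $O(w)$. Proposition 8 completes the design.

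### Case D: the type is as in Theorem 2, $u$ is constant and $m=\Omega(v)$

Use the $u+1$ groups as classes, with $U_1=A$ the group of size $m$. The demands in (7) all equal
$$r=\frac{g(u-1)-\kappa m}{k-1}\ge0.$$
Spread the weight $mgu/(k-1)$ evenly over the cliques meeting $A$, and $gur/k$ evenly over the others. Each edge meeting $A$ gets weight $1$. Each vertex outside $A$ gets weight $m+r=(v-g)/(k-1)$, so by symmetry every other edge also gets weight $1$.

If $u=k$, then $k-1\mid g$. In that case $\mathbf e(G)$ is an integer combination of the $\langle F\rangle$, with coefficient $gr$ on the $k$-set omitting $1$ and $mg/(k-1)$ on each of the others.

If $r=\Omega(v)$, apply Proposition 8 with R0 and $G'=G$.

If $r=o(v)$, discard the cliques missing $A$ to get a good weighting for R1. List the $u$ groups of size $g$ cyclically $gr$ times, and cut the list into rows of length $k$, which is possible by (7). The labels in each row are distinct because $u\ge k$. Lemma 9 gives edge-disjoint cliques missing $A$, with exactly $r$ through each vertex outside $A$. Deleting them leaves a balanced graph $G'$. If $u=k$, we have deleted exactly $gr$ cliques, so $G'$ satisfies (L0) for R1. Proposition 8 applies.

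### Case E: the type is $g^km^1$ and $m=o(v)$

Divisibility gives $k-1\mid g$ and $k-1\mid m$. Split each of $V_1,\dots,V_k$ into $k-1$ equal pieces. For each point $z$ of the last group and each $i\le k$, assign the pieces of $V_i$ bijectively to the indices in $[k]\setminus\{i\}$. By using cyclic shifts, arrange that each piece is assigned to each of these indices for exactly $m/(k-1)$ points $z$.

For each $z$ and each $j\in[k]$ in turn, apply Lemma 9 to the graph of unused edges, with all demands $1$. It partitions the $k-1$ pieces assigned to $j$ into transversal $(k-1)$-cliques. Add $z$ to each of these and delete the resulting cliques. Only $O(m)=o(v)$ edges are ever deleted at a vertex of $V_1\cup\dots\cup V_k$, so the lemma always applies.

In the remaining $k$-partite graph, every vertex has exactly $g-m+m/(k-1)=(1-o(1))g$ neighbours in each other part. Theorem B with $H=K_k$ completes the design.

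### Conclusion

*Theorem 1.* Condition (2) gives $\rho\ge g_2+g_3\ge2g_3$. So Case A applies if $g_3=o(v)$. Otherwise Case B or Case C applies.

*Theorem 3.* Here $g_3=g_t=1$ and $\rho\ge g_2$, so Case A applies.

*Theorem 2.* If $m\le g$ and $u\ge k+1$, then (2) holds and Theorem 1 applies. If $u\to\infty$ and $m>g$, then $g_3=g_t=g=o(v)$ and $\rho\ge g_2$, so Case A applies. If $u$ is constant and $m=\Omega(v)$, Case D applies. The only remaining possibility is $u=k$ and $m=o(v)$, which is Case E.

So no sequence of counterexamples exists, and all three theorems hold. ∎
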